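\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Symp}{Symp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Ideal-valued quasi-measures and spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dickstein, Ganor, Polterovich and Zapolsky that relative symplectic cohomology defines an ideal-valued quasi-measure on every closed symplectic manifold. We show that the ideals in question consist of the classes whose spectral invariants satisfy a uniform lower bound. Quasi-multiplicativity, the difficult axiom, then follows from the triangle inequality. As a by-product, every heavy set is SH-heavy.
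\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The quantum cohomology quasi-measure}

Gromov's ideal-valued measures \cite{Gro} record the size of a subset by an ideal in a cohomology ring. Dickstein, Ganor, Polterovich and Zapolsky \cite{DGPZ} found a symplectic counterpart and used it to prove big fiber theorems for involutive maps. Our aim is a short proof of their main theorem, which we now recall.

Let $(M,\omega)$ be a closed symplectic manifold and $\Lambda$ the universal Novikov field over a ground field $\F$, with variable $T$ and valuation $\nu$. We write $QH=QH^*(M)$ for the quantum cohomology algebra over $\Lambda$, graded modulo twice the minimal Chern number. Two compact subsets of $M$ \tb{commute} if they are the zero sets of two Poisson commuting smooth functions $M\to[0,1]$. Open sets commute when their complements do.

\begin{defin}[\cite{DGPZ}]
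A \tb{symplectic ideal-valued quasi-measure (IVQM)} assigns a graded ideal $\tau(U)\subset QH$ to each open $U\subset M$, subject to these axioms:
\begin{enumerate}
\item \tb{(normalization):} $\tau(\varnothing)=0$ and $\tau(M)=QH$;
\item \tb{(monotonicity):} $U\subset V$ implies $\tau(U)\subset\tau(V)$;
\item \tb{(continuity):} $\tau(\bigcup_iU_i)=\bigcup_i\tau(U_i)$ for increasing sequences $U_i$;
\item \tb{(additivity):} $\tau(U\cup V)=\tau(U)+\tau(V)$ if $U\cap V=\varnothing$;
\item \tb{(quasi-multiplicativity):} $\tau(U)*\tau(V)\subset\tau(U\cap V)$ if $U,V$ commute;
\item \tb{(intersection):} $\tau(U\cap V)=\tau(U)\cap\tau(V)$ if $U\cup V=M$.
\end{enumerate}
It has the \tb{invariance} property if $\tau(\psi(U))=\tau(U)$ for all $\psi\in\Symp_0(M,\omega)$. It has the \tb{vanishing} property if every displaceable compact set $K$ satisfies $\tau(M\setminus K)=QH$ and has an open neighborhood $U$ with $\tau(U)=0$.
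\end{defin}

Varolg\"une\c s's relative symplectic cohomology $SH(K;\Lambda)$ of a compact set $K\subset M$ \cite{Var} comes with a restriction map $\res^M_K\colon QH=SH(M;\Lambda)\to SH(K;\Lambda)$. For open $U$ and compact $K$ set
$$\theta(U)=\ker\res^M_{M\setminus U}\,,\qquad \tau(K)=\bigcap_{V\text{ open}\,\supset K}\theta(V)\,,\qquad \tau(U)=\bigcup_{L\text{ compact}\,\subset U}\tau(L)\,.$$

\begin{thm}[\tb{Main theorem}, \cite{DGPZ}]\label{thm:main}
On every closed symplectic manifold, $\tau$ is an IVQM, and it has the invariance and vanishing properties.
\end{thm}

\subsection{A spectral description of $\tau$}

Let $c(a,H)$ be the cohomological spectral invariant of a class $a\in QH$ and a Hamiltonian $H\in C^\infty(M\times S^1)$; see Section \ref{ss:spectral}.

\begin{defin}
The \tb{spectral ideal} of a compact set $K\subset M$ is
$$I(K)=\Big\{a\in QH\ \Big|\ \inf\{c(a,H)\,|\,H\geq0\text{ on }K\times S^1\}>-\infty\Big\}\,.$$
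\end{defin}

The triangle inequality gives $I(K)*I(L)\subset I(K\cap L)$ for commuting $K,L$ in one line. Our proof of Theorem \ref{thm:main} rests on the fact that $I$ and $\theta$ agree up to an arbitrarily small enlargement of the set.

\begin{thm}[\tb{Comparison theorem}]\label{thm:comp}
Let $K\subset M$ be compact and $U\subset M$ open.
\begin{enumerate}
\item If $K\subset U$, then $I(K)\subset\theta(U)$.
\item If $\ol U\subset\Int K$, then $\theta(U)\subset I(K)$.
\end{enumerate}
\end{thm}

In \cite{DGPZ} a compact set $K$ is called \tb{SH-heavy} if $\tau(K)\neq0$, and this is conjectured to be equivalent to heaviness in the sense of Entov--Polterovich \cite{EP09}. Mak, Sun and Varolg\"une\c s \cite[Theorem 1.7]{MSV} proved that SH-heavy sets are heavy. The converse was obtained in \cite{DGPZ} for certain subsets of aspherical manifolds. Part (i) above gives it in general.

\begin{coroll}\label{cor:heavy}
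Every heavy compact subset of a closed symplectic manifold is SH-heavy.
\end{coroll}

\subsection{Discussion}

The proof in \cite{DGPZ} imitates the relative cup product. It constructs a symplectic cohomology of pairs and a product on it, using homotopy coherent cubes of completed telescopes and the Mayer--Vietoris theorem for arbitrary commuting sets. A chain-level multiplicative form of that theorem was later obtained in \cite{Var2} from the operadic structures of \cite{AGV}.

Here we need no cohomology of pairs and no product on $SH(K;\Lambda)$. The pair of pants enters only through the classical triangle inequality. The Mayer--Vietoris sequence is used only in its elementary case, that of disjoint boundaries, and only for additivity and intersection. We do not recover the cohomology of pairs itself, nor the extension of quasi-multiplicativity to sets in descent remarked on in \cite{DGPZ}. Neither is part of Theorem \ref{thm:main}.

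The closest earlier work is \cite{MSV}, which compares spectral invariants with restriction maps and characterizes heaviness with respect to idempotents, using chain-level products. Spectral invariants of semicontinuous functions, which underlie the definition of $I(K)$, also appear there. Applying the triangle inequality to commuting Hamiltonians is the method of Entov--Polterovich \cite{EP06}. Lemma \ref{lem:square} is a special case of Varolg\"une\c s's zero energy argument \cite[Section 4.1]{Var}, and we include its proof. Lemma \ref{lem:tower} is the usual Mittag-Leffler argument with a loss of a fixed power of $T$ at each step; see \cite{Sun} for the ordinary Mittag-Leffler condition in this subject. Our verification of the intersection axiom follows \cite{DGPZ}.

\medskip\noindent
\tb{Organization of the paper:} Section \ref{s:prelim} lists the standard facts that we use. Section \ref{s:main} deduces the main theorem from the comparison theorem, which is proved in Section \ref{s:comp}. Section \ref{s:heavy} proves Corollary \ref{cor:heavy} and is not needed for the main theorem.

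\section{Floer cohomology and spectral invariants}\label{s:prelim}

We work with the conventions and foundations of \cite{DGPZ,Var}. Only contractible orbits are used, and counts are virtual \cite{Par} unless $M$ is semipositive. Inequalities between Hamiltonians on a subset of $M$ are meant to hold at all times.

\subsection{Floer complexes}

Let $R=\Lambda_{\geq0}$ be the Novikov ring and $\fm=\Lambda_{>0}$ its maximal ideal. Since $R$ is a valuation ring, finitely generated torsion-free $R$-modules are free. Moreover, by Smith normal form, a free complex of finite rank is a direct sum of complexes $R$ and $R\xrightarrow{T^b}R$ with $b\geq0$. In particular such a complex is acyclic if it is acyclic modulo $\fm$.

A nondegenerate Hamiltonian $H$ has a Floer complex $CF(H)$, freely generated over $R$ by its finitely many contractible $1$-periodic orbits. Its cohomology $HF(H)$ is therefore a finite sum of modules $R$ and $R/T^bR$. A Floer cylinder of topological energy $E\geq0$ is counted with weight $T^E$. We use the following facts; see \cite[Sections 3 and 4.1]{Var} and \cite[Section 2]{MSV}.

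\begin{itemize}
\item \tb{(Continuation):} For $H\leq H'$ there is a continuation map $\kappa\colon CF(H)\to CF(H')$. Up to chain homotopy over $R$, these maps are independent of choices and compatible with composition. Adding one constant to all Hamiltonians changes neither the complexes nor the maps. For a constant $s\geq0$, the map $\kappa\colon HF(H)\to HF(H+s)=HF(H)$ is multiplication by $T^s$.

\item \tb{(Zero energy):} The differential vanishes modulo $\fm$. For the linear homotopy from $H$ to $H'\geq H$ and a generator $x$ of $CF(H)$, we have $\kappa(x)\equiv0\bmod\fm$ if $H<H'$ along $x$, and $\kappa(x)\equiv x\bmod\fm$ if $H=H'$ near $x$. (A solution of zero energy is a trivial cylinder over an orbit along which $H=H'$. In the second case this cylinder is regular.)

\item \tb{(PSS):} The inverse of the isomorphism of \cite{PSS} gives graded maps $\iota_H\colon HF(H)\to QH$ that become isomorphisms after tensoring with $\Lambda$. They satisfy $\iota_{H'}\circ\kappa=\iota_H$ and $\iota_{H+s}=T^{-s}\iota_H$.
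\end{itemize}

\subsection{Spectral invariants}\label{ss:spectral}

For nondegenerate $H$ the spectral invariant is
$$c(a,H)=\sup\{r\in\R\,|\,T^{-r}a\in\iota_H(HF(H))\}\,,$$
which is finite unless $a=0$. It is nondecreasing in $H$, and $c(a,H+s)=c(a,H)+s$. Hence it extends to all Hamiltonians by $C^0$-continuity. Since the image of $\iota_H$ is a graded $R$-submodule,
\begin{equation}\label{eq:linear}
c(\lambda a,H)=c(a,H)+\nu(\lambda)\,,\qquad c(a+b,H)\geq\min\{c(a,H),c(b,H)\}\,,
\end{equation}
and $c(a,H)$ is the minimum of the invariants of the homogeneous components of $a$. We need three classical properties \cite{Sch,Oh,FOOO,Ush}. See \cite[Section 2.1]{MSV} for the translation to the present signs and coefficients.

\begin{itemize}
\item \tb{(Triangle inequality):} If $F,G\in C^\infty(M)$ Poisson commute, then
$$c(a*b,F+G)\geq c(a,F)+c(b,G)\,.$$
\item \tb{(Symplectic invariance):} $c(a,H\circ\psi)=c(a,H)$ for $\psi\in\Symp_0(M,\omega)$.
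\item \tb{(Energy-capacity inequality):} If $S$ is a displaceable compact set, then $c(1,H)$ is bounded below as $H\in C^\infty(M)$ ranges over the functions supported in $S$.
\end{itemize}

\subsection{Relative symplectic cohomology}

An \tb{acceleration datum} for a compact set $K$ is an increasing sequence of nondegenerate Hamiltonians $H_k$, cofinal among the Hamiltonians negative on $K$, with continuation maps between consecutive terms. Its mapping telescope $\tel$ is a complex of free $R$-modules. It contains each $CF(H_k)$ as a subcomplex, and these inclusions identify $H(\tel)$ with $\varinjlim HF(H_k)$. With the completion taken in each degree,
$$\wh\tel=\varprojlim_r\,\tel/T^r\tel\,,\qquad SH(K)=H(\wh\tel)\,,\qquad SH(K;\Lambda)=SH(K)\otimes_R\Lambda\,.$$
These modules do not depend on the datum. They carry functorial restriction maps, so $\theta$ is monotone, and $SH(\varnothing)=0$ \cite{Var}. Let $j\colon HF(H_1)\to SH(K)$ be induced by the inclusion. As in \cite{DGPZ}, a \tb{region} is a compact codimension zero submanifold of $M$, possibly with boundary.

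\begin{itemize}
\item \tb{(Restriction):} $\res^M_K(\iota_{H_1}(x))=j(x)\otimes1$ for $x\in HF(H_1)$.

For $K=M$ this is the PSS identification $SH(M;\Lambda)=QH$ of \cite{TV,MSV}. The general case follows because the restriction map of telescopes is a continuation map on the first Floer complex.

\item \tb{(Mayer--Vietoris}, \cite[Section 4.3]{Var}\tb{):} If $A,B$ are regions with $\partial A\cap\partial B=\varnothing$, then the restriction maps and their difference form part of a long exact sequence
$$\dots\to SH(A\cup B;\Lambda)\to SH(A;\Lambda)\oplus SH(B;\Lambda)\to SH(A\cap B;\Lambda)\to\dots$$
\end{itemize}

\section{Proof of Main Theorem \ref{thm:main}}\label{s:main}

Call a smooth $f\colon M\to[0,\infty)$ a \tb{test function} for $K$ if $f^{-1}(0)=K$. A Hamiltonian that is nonnegative on $K$ is at least $-kf-1$ for large $k$. Therefore
\begin{equation}\label{eq:test}
a\in I(K)\quad\Longleftrightarrow\quad\inf_{k\geq1}c(a,-kf)>-\infty\,.
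\end{equation}

\begin{lemma}\label{lem:I}
$I(K)$ is a graded ideal that increases with $K$, and $I(\varnothing)=0$, $I(M)=QH$. If $K$ and $L$ commute, then $I(K)*I(L)\subset I(K\cap L)$.
\end{lemma}

\begin{proof}
By Section \ref{ss:spectral}, $I(K)$ is a graded subspace, and it clearly increases with $K$. The test functions $1$ and $0$ give the values on $\varnothing$ and $M$. If $f,g$ are Poisson commuting test functions for $K,L$, then $f+g$ is a test function for $K\cap L$, and
$$c\big(a*b,-k(f+g)\big)\geq c(a,-kf)+c(b,-kg)\,.$$
By \eqref{eq:test} this proves the last assertion. Taking $L=M$ shows that $I(K)$ is an ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:comp}]
Let $U$ be open. Given a compact $K\subset U$, choose regions $W,W'\subset U$ with $K\subset\Int W$ and $W\subset\Int W'$. By Theorem \ref{thm:comp},
$$I(K)\subset\tau(K)\subset\theta(\Int W)\subset I(W')\,.$$
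Every region in $U$ occurs as such a $W$, so
\begin{equation}\label{eq:tau}
\tau(U)=\bigcup_{K\text{ compact}\,\subset U}I(K)=\bigcup_{W\text{ region}\,\subset U}\theta(\Int W)\,.
\end{equation}
The first union is directed, so $\tau(U)$ is a graded ideal. We check the axioms.

\tb{(Normalization, monotonicity, continuity):} These follow from \eqref{eq:tau} and Lemma \ref{lem:I}. For continuity, note that a compact subset of an increasing union of open sets lies in one of them.

\tb{(Quasi-multiplicativity):} Write $U=\{f>0\}$ and $V=\{g>0\}$ with $f,g$ Poisson commuting, and let $a\in\tau(U)$, $b\in\tau(V)$. For small $\epsilon>0$ we have $a\in I(K)$ and $b\in I(L)$, where $K=\{f\geq\epsilon\}$ and $L=\{g\geq\epsilon\}$. These sets commute: they are the zero sets of $\chi\circ f$ and $\chi\circ g$, where $\chi\colon\R\to[0,1]$ is smooth and vanishes exactly on $[\epsilon,\infty)$. Hence $a*b\in I(K\cap L)\subset\tau(U\cap V)$.

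\tb{(Additivity):} Let $U,V$ be disjoint and $a\in\tau(U\cup V)$. By \eqref{eq:tau} there are regions $W\subset U$ and $W'\subset V$ such that $a$ restricts to zero on $A\cap B$, where $A=M\setminus\Int W$ and $B=M\setminus\Int W'$. The regions $A,B$ cover $M$ and have disjoint boundaries. By Mayer--Vietoris, the pair $(\res^M_Aa,0)$ comes from some $b\in QH$. Then $a-b\in\theta(\Int W)$ and $b\in\theta(\Int W')$, so $a\in\tau(U)+\tau(V)$. The opposite inclusion is monotonicity.

\tb{(Intersection):} Let $U\cup V=M$ and $a\in\tau(U)\cap\tau(V)$. Choose regions $W\subset U$ and $W'\subset V$ with $a\in\theta(\Int W)\cap\theta(\Int W')$, and enlarge them so that their interiors cover $M$. Now $A=M\setminus\Int W$ and $B=M\setminus\Int W'$ are disjoint. By Mayer--Vietoris, $a$ restricts to zero on $A\cup B$. The complement of $A\cup B$ is the interior of the region $W\cap W'\subset U\cap V$, so $a\in\tau(U\cap V)$. The opposite inclusion is again monotonicity.

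\tb{(Invariance):} Symplectic invariance of $c$ gives $I(\psi(K))=I(K)$. Apply \eqref{eq:tau}.

\tb{(Vanishing):} Let $K$ be compact and displaceable, and choose an open $U\supset K$ with $\ol U$ displaceable. A test function for $M\setminus U$ is supported in $\ol U$. By \eqref{eq:test} and the energy-capacity inequality, $1\in I(M\setminus U)$, and so $\tau(M\setminus K)=QH$. Any compact $L\subset U$ commutes with $M\setminus U$, since disjoint compact sets have test functions whose differentials have disjoint supports. Thus $I(L)=I(L)*1\subset I(\varnothing)=0$, and $\tau(U)=0$.
\end{proof}

\section{Proof of the comparison theorem}\label{s:comp}

\subsection{From spectral bounds to restriction maps}\label{ss:i}

A class in $I(K)$ lifts to the Floer cohomology of arbitrarily negative Hamiltonians. If the lifts are compatible with one another, they give a convergent primitive in the completed telescope. The next lemma supplies enough compatibility.

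\begin{lemma}\label{lem:tower}
Let $P_1\xleftarrow{\phi}P_2\xleftarrow{\phi}\cdots$ be finitely presented $R$-modules, with surjections $\epsilon_k\colon P_k\to R$ that have torsion kernels and satisfy $\epsilon_k\circ\phi=\epsilon_{k+1}$. After passing to a subsequence, there are $x_k\in P_k$ with
$$\epsilon_1(x_1)=1\,,\qquad\phi(x_{k+1})=T^{1/2}x_k\quad\text{for all }k\,.$$
\end{lemma}

\begin{proof}
Fix $k$, and for $m\geq k$ let $P_{k,m}$ be the image of $P_m$ in $P_k$. The kernel of $\epsilon_k$ is a direct summand of $P_k$, so it is finitely generated, and some $T^b$ annihilates it. Since $\epsilon_k(P_{k,m})=R$, we get $T^bP_k\subset P_{k,m}$ for all $m$.

Choose a surjection $R^d\to P_k$. The preimage of $P_{k,m}$ is finitely generated and contains $T^bR^d$. It therefore equals $A_mR^d$ for a $d\times d$ matrix $A_m$ with $\nu(\det A_m)\leq bd$. For $m'\geq m$ we have $A_{m'}=A_mB$ with $B$ a matrix over $R$. So the numbers $\nu(\det A_m)$ are nondecreasing, and they converge. For large $m$ it follows that $\nu(\det B)<\frac12$, whatever $m'\geq m$ is. Cramer's rule then gives $T^{1/2}R^d\subset BR^d$, and hence
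$$T^{1/2}P_{k,m}\subset P_{k,m'}\qquad\text{for all }m'\geq m\,.$$

Pass to a subsequence in which this holds with $m=k+1$ for every $k$. Then
$$T^{1/2}P_{k,k+1}\subset P_{k,k+2}=\phi(P_{k+1,k+2})\,.$$
Take $x_1\in P_{1,2}$ with $\epsilon_1(x_1)=1$, and choose $x_k\in P_{k,k+1}$ recursively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(i)]
It suffices to treat a nonzero homogeneous $a\in I(K)$. After multiplying $a$ by a power of $T$, we may assume that $c(a,H)>0$ whenever $H\geq0$ on $K$.

Take a test function $g\colon M\to[0,1]$ for $M\setminus U$ with $g|_K=1$. For $k\geq1$ choose a nondegenerate $H_k$ with
$$kg-2^{1-k}<H_k<kg-2^{-k}\,.$$
These form an acceleration datum for $M\setminus U$. Put $n_k=k-2^{2-k}$ and $F_k=H_k-n_k$. Then $F_k>0$ on $K$. Also $F_{k+1}<F_k$, because $H_{k+1}-H_k<1+2^{1-k}=n_{k+1}-n_k$. Write $\phi\colon HF(F_{k+1})\to HF(F_k)$ for the continuation maps.

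Let $P_k$ be the preimage of $Ra$ under $\iota_{F_k}$, taken in the degree of $a$. Define $\epsilon_k\colon P_k\to R$ by $\iota_{F_k}(x)=\epsilon_k(x)a$. This map is onto since $c(a,F_k)>0$. Its kernel is the torsion of $HF(F_k)$ in that degree, so $P_k$ is finitely presented. Apply Lemma \ref{lem:tower} and renumber the subsequence. The $H_k$ still form an acceleration datum, and $n_{k+1}-n_k\geq1$.

Identify $HF(F_k)$ with $HF(H_k)$. The composition
$$HF(F_{k+1})\xrightarrow{\ \phi\ }HF(F_k)=HF(H_k)\xrightarrow{\ \kappa\ }HF(H_{k+1})=HF(F_{k+1})$$
is the continuation map for $F_{k+1}\leq F_k\leq F_{k+1}+(n_{k+1}-n_k)$. It is thus multiplication by $T^{n_{k+1}-n_k}$. The classes $y_k=T^{1/2}x_k=\phi(x_{k+1})\in HF(H_k)$ therefore satisfy
$$\kappa(y_k)=T^{e_k}y_{k+1}\,,\qquad\text{where } e_k=n_{k+1}-n_k-\tfrac12\geq\tfrac12\,.$$
Represent $y_k$ by a cocycle $z_k\in CF(H_k)\subset\tel$. Then $z_k-T^{e_k}z_{k+1}=dw_k$ for some $w_k\in\tel$, all of the same degree. The series
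$$w=w_1+T^{e_1}w_2+T^{e_1+e_2}w_3+\cdots$$
converges in $\wh\tel$, and $dw=z_1$. Thus $j(y_1)=0$. Since $\iota_{H_1}(y_1)=T^{1/2-n_1}a$, the Restriction property gives $a\in\theta(U)$.
\end{proof}

\subsection{From restriction maps to spectral bounds}\label{ss:ii}

Assume that $\ol U\subset\Int K$. Choose a Morse function $h\colon M\to(0,1)$ and an interval $[\alpha,\beta]$ of its regular values such that
$$\ol U\subset O_-:=\{h<\alpha\}\,,\qquad M\setminus\Int K\subset O_+:=\{h>\beta\}\,.$$
By rescaling, we may assume that all $1$-periodic orbits of $h$ are constant and nondegenerate. In particular none of them meets the collar $C=\{\alpha\leq h\leq\beta\}$.

Call a pair of Hamiltonians $u,v\geq0$ \tb{admissible} if $u$ is positive exactly on $O_-$, $v$ is positive exactly on $O_+$, and $h+u$ and $h-v$ are nondegenerate. Each of
$$h-v\,,\qquad h\,,\qquad h+u-v\,,\qquad h+u$$
has the same flow as $h$ on $C$. So each of their $1$-periodic orbits lies entirely in $O_-$ or entirely in $O_+$. In particular $h+u-v$ is nondegenerate too.

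We can choose $u$ and $v$ independently, and as large as we like on given compact subsets of $O_-$ and $O_+$. Indeed, start with any sufficiently large $u\geq0$ that is positive exactly on $O_-$. The $1$-periodic orbits of $h+u$ form a compact set that misses $C$. So a small generic perturbation of $u$, compactly supported in $O_-\times S^1$, achieves nondegeneracy and preserves positivity. The same applies to $v$.

\begin{lemma}[cf.\ {\cite[Section 4.1]{Var}}]\label{lem:square}
For admissible $u,v$ the sequence
$$HF(h-v)\xrightarrow{(\kappa,\kappa)}HF(h)\oplus HF(h+u-v)\xrightarrow{\kappa-\kappa}HF(h+u)$$
is exact at the middle term.
\end{lemma}

\begin{proof}
The two compositions $CF(h-v)\to CF(h+u)$ are chain homotopic. A homotopy between them defines a map from $CF(h-v)$ to the homotopy kernel of
$$CF(h)\oplus CF(h+u-v)\to CF(h+u)\,.$$
It is enough to show that its cone is acyclic, and we may check this modulo $\fm$.

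Let $X,X'$ be the $\F$-spans of the generators of $CF(h)$ and $CF(h+u)$, respectively, that lie in $O_-$. Let $Y,Y'$ be the spans of the generators of $CF(h)$ and $CF(h-v)$ that lie in $O_+$. Modulo $\fm$, the Floer differentials vanish and the sequence of complexes becomes
$$X\oplus Y'\longrightarrow(X\oplus Y)\oplus(X'\oplus Y')\longrightarrow X'\oplus Y\,.$$
By the Zero energy property, each of the four continuation maps is the identity on the summand shared by its source and target, and zero on the other summand. So the first arrow is the inclusion of $X$ and $Y'$. Up to signs, the second is the projection onto $X'$ and $Y$. This is a short exact sequence. The spectral sequence of the three-column filtration then shows that the cone is acyclic modulo $\fm$, whatever the homotopy is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(ii)]
Let $a\in\theta(U)$, and take an acceleration datum $(H_k)$ for $M\setminus U$ with $H_1=h-1$. After multiplying $a$ by a power of $T$, the PSS and Restriction properties give $x\in HF(H_1)$ with $\iota_{H_1}(x)=a$ and $j(x)=0$. We show that $c(a,H)\geq-1$ for every $H$ that is nonnegative on $K$.

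Choose $v$ so large on $M\setminus\Int K$ that $h-v\leq H+1$ there. On $K$ this inequality holds automatically. Put $r=\max v$.

Let $z\in CF(H_1)$ represent $x$. It is exact in $\wh\tel$, and hence in the quotient $\tel/T^r\tel$. So $z=dw+T^rz'$ with $w,z'\in\tel$, and $z'$ is a cocycle because $\tel$ is torsion-free. Since $H(\tel)=\varinjlim HF(H_k)$, the image of $x$ in some $HF(H_k)$ is divisible by $T^r$.

Outside $U$ we have $H_k<0<h$. We can therefore choose $u$ so large on $\ol U$ that $H_k\leq h+u$ everywhere. The image of $x$ in $HF(h+u)$ is then divisible by $T^r$. Now
$$h+u-r\ \leq\ h+u-v\ \leq\ h+u\,,$$
so multiplication by $T^r$ on $HF(h+u)$ factors through $\kappa\colon HF(h+u-v)\to HF(h+u)$. Consequently $\kappa(x)\in HF(h)$ has the same image in $HF(h+u)$ as some element of $HF(h+u-v)$. By Lemma \ref{lem:square}, $\kappa(x)$ comes from $HF(h-v)$. This means that $a$ lies in the image of $\iota_{h-v}$, and so
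$$c(a,H)+1\geq c(a,h-v)\geq0\,.\qedhere$$
\end{proof}

This completes the proof of Theorem \ref{thm:comp}, and with it the proof of Theorem \ref{thm:main}.

\section{Heavy sets are SH-heavy}\label{s:heavy}

We use two more known facts. First, a compact set $K$ is heavy if and only if $c(1,H)\leq\max_KH$ for all $H\in C^\infty(M)$ \cite[Lemma 2.10]{MSV}. Second, let $\langle b,a\rangle=\int_Mb*a\in\Lambda$ be the Poincar\'e pairing, which is nondegenerate. For $a\neq0$ and $H\in C^\infty(M)$,
\begin{equation}\label{eq:duality}
c(a,-H)=-\sup\{c(b,H)\,|\,\text{the coefficient of $T^0$ in $\langle b,a\rangle$ is nonzero}\}\,;
\end{equation}
see \cite[Lemma 2.2]{EP03} and \cite[Lemma 2.7]{MSV}.

\begin{proof}[Proof of Corollary \ref{cor:heavy}]
Let $f$ be a test function for the heavy set $K$, and put
$$p(b)=\sup_{k\geq1}c(b,kf)\in(-\infty,\infty]\,.$$
By \eqref{eq:linear} and monotonicity in $k$, the function $e^{-p}$ is a seminorm on $QH$. It is nonzero, since heaviness gives $p(1)\leq0$. The quotient of $QH$ by its kernel is thus a nonzero finite-dimensional normed space over the complete field $\Lambda$. Every linear functional on such a space is bounded. Taking a nonzero one and rescaling it by a power of $T$, we find $a\neq0$ with
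$$\nu(\langle b,a\rangle)\geq p(b)\qquad\text{for all }b\in QH\,.$$
If the coefficient of $T^0$ in $\langle b,a\rangle$ is nonzero, then $c(b,kf)\leq p(b)\leq0$ for all $k$. By \eqref{eq:duality}, $c(a,-kf)\geq0$ for all $k$, so $a\in I(K)$. Finally, $I(K)\subset\tau(K)$ by Theorem \ref{thm:comp}(i), and hence $\tau(K)\neq0$.
\end{proof}

\end{document}
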